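# The sharp threshold for discrete unique continuation for the cubic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp gap condition under which a solution of the one-dimensional cubic Schrödinger equation that vanishes on discrete sets at two times must be zero. The result holds for both signs of the nonlinearity and for data of any size. For zeros at $\pm n^\alpha$ at time $0$ and $\pm n^\beta$ at time $1$, uniqueness holds exactly when $\alpha+\beta\le1$. The method also gives the sharp covering condition for Fourier uniqueness pairs in $\mathbb R^d$.

## 1. Introduction

Consider
$$iu_t+u_{xx}=2\nu|u|^2u\quad\text{on }[0,T]\times\mathbb R,\qquad \nu=\pm1.\tag{NLS}$$
A *solution* means $u\in C([0,T];\mathcal S(\mathbb R))$. Every Schwartz datum generates a unique solution (see [JPR, §3]). For which discrete sets $\Lambda,\Gamma$ does
$$u(0)|_\Lambda=0,\qquad u(T)|_\Gamma=0\tag{1}$$
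force $u\equiv0$?

Throughout, $1<p,q<\infty$, $1/p+1/q=1$, and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. For an increasing sequence $\Lambda=(\lambda_j)_{j\in\mathbb Z}$ with $\lambda_j\to\pm\infty$, let $\overline g_p(\Lambda)$ and $\underline g_p(\Lambda)$ be the upper and lower limits of $|\lambda_j|^{p-1}(\lambda_{j+1}-\lambda_j)$ as $|j|\to\infty$.

### Previous results

A pair $(\Lambda,M)$ is a *Fourier uniqueness pair* if $f\in\mathcal S$, $f|_\Lambda=0$ and $\hat f|_M=0$ imply $f=0$. This is problem (1) for the free equation. Following Radchenko–Viazovska [RV] and Ramos–Sousa [RS1], Kulikov, Nazarov and Sodin [KNS] proved uniqueness on $\mathbb R$ when $\overline g_p(\Lambda),\overline g_q(M)<\frac12$, and non-uniqueness when $\underline g_p(\Lambda),\underline g_q(M)>\frac12$.

Kehle and Ramos [KR] raised the nonlinear problem and proved uniqueness for certain logarithmically growing sequences. The best previous result is due to Jensen, Pilod and Ramos [JPR]. For $T=1$, $\Lambda=\{\pm n^\alpha\}$ and $\Gamma=\{\pm n^\beta\}$, they prove uniqueness when
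$$\frac{\alpha}{1-\alpha}+\frac{\beta}{1-\beta}<1 .$$
For $\alpha=\beta$ this means $\alpha<1/3$.

### New results

**Theorem 1.** *Let $T,a,b>0$.*

*(i) If $\overline g_p(\Lambda)\le a$, $\overline g_q(\Gamma)\le b$ and $a^{1/p}b^{1/q}<2\pi T$, then every solution of (NLS) satisfying (1) is zero.*

*(ii) If $\underline g_p(\Lambda)\ge a$, $\underline g_q(\Gamma)\ge b$ and $a^{1/p}b^{1/q}>2\pi T$, then some nonzero solution satisfies (1).*

**Corollary 2.** *Let $T=1$, $0<\alpha,\beta<1$, $\Lambda=\{\pm n^\alpha\}$ and $\Gamma=\{\pm n^\beta\}$. Then (1) forces $u\equiv0$ if and only if $\alpha+\beta\le1$. If $\alpha+\beta<1$, uniqueness holds for all data in $H^1\cap L^2(x^2dx)$.*

*Proof.* If $\alpha+\beta\le1$, take $p=1/\alpha$ and $a=b=1$. If $\alpha+\beta>1$, take $1/p<\alpha$ and $1/q<\beta$, so that both lower limits are infinite. The last statement follows from [JPR, Theorem 1.4]: when $\alpha+\beta<1$, these zeros force a solution with data in $H^1\cap L^2(x^2dx)$ to lie in $C([0,1];\mathcal S)$. ∎

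The linear part of the proof works in every dimension.

**Theorem 3.** *Let $\Lambda,M\subset\mathbb R^d$ satisfy*
$$\limsup_{|x|\to\infty}|x|^{p-1}\operatorname{dist}(x,\Lambda)\le a,\qquad \limsup_{|\xi|\to\infty}|\xi|^{q-1}\operatorname{dist}(\xi,M)\le b .$$
*If $a^{1/p}b^{1/q}<\frac14$, then $(\Lambda,M)$ is a Fourier uniqueness pair. For every $d$ and $p$, the conclusion fails for some closed discrete sets with $a=b=\frac14$.*

For discrete sets in dimension $d\ge2$, the best previous result at conjugate exponents is Adve's [A]. It requires the sets to be smooth deformations of $\mathbb Z^d$, scaled by a sufficiently small constant.

Both uniqueness statements are proved under the weaker hypothesis of §2, which on $\mathbb R$ allows a Beurling density condition in place of the gap condition. Theorem 1 leaves the case of equality undecided. It uses integrability, so it does not cover the potentials and higher powers also treated in [JPR].

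### Method

The key idea comes from Ramos and Sousa's work on Pauli pairs [RS2], sharpened by Lysen [Ly]: one does not need zeros, because *smallness of the modulus at the nodes propagates to the whole line*.

We attach to $u$ a free solution $w=u+E$ using the direct scattering transform. It does not vanish at the nodes, but $|w|=|E|$ there, and both $E$ and $E'$ are controlled by the tails of $u$. A self-improving form of the propagation principle then applies. As in [KNS], we first prove decay like $e^{-A|x|^p}$, and then show that there is no best $A$.

### Notation

We write $\|g\|$ for the $L^2$ norm and $\|g\|_\Omega$ for the norm in $L^2(\Omega)$. The parameter $r$ is large, and
$$R=r^{1/p},\qquad N=r^{1/q}=R^{p-1},\qquad RN=r,\qquad k=\lfloor d/2\rfloor+1 .$$
Constants $C,c>0$ are independent of $r$. Constants $K$ are also independent of the small parameters $\varepsilon,\eta$.

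## 2. Propagation from the nodes

Let $\mathcal B$ be the space of bounded functions on $\mathbb R^d$ with spectrum in the closed unit ball. Call $\Lambda\subset\mathbb R^d$ **$p$-sampling** if there are no points $x_j\to\infty$ and nonzero $g\in\mathcal B$ such that, for every $L$,
$$\sup\{|g(z)|:\ |z|\le L,\ x_j+|x_j|^{1-p}z\in\Lambda\}\to0\qquad(\sup\emptyset=0).\tag{2}$$
This adapts Beurling's method of weak limits, and part (a) below is his covering argument (see [OU]).

**Lemma 4.** *The set $\Lambda$ is $p$-sampling in each of these cases.*

*(a) $\limsup|x|^{p-1}\operatorname{dist}(x,\Lambda)<\frac14$. In particular, $d=1$ and $\overline g_p(\Lambda)<\frac12$.*

*(b) $d=1$, and $\psi(\Lambda)$ contains a uniformly discrete set of lower Beurling density greater than $2$, where $\psi(x)=\operatorname{sgn}(x)|x|^p/p$.*

*Proof.* Suppose (2) holds, with $\sup|g|=1$.

(a) For some $\rho<\frac14$, the function $g$ has a zero in every closed ball of radius $\rho$. After multiplying by a unimodular constant, choose $z_0$ with $g(z_0)>\sin2\pi\rho$. Let $h$ be the restriction of $\operatorname{Re}g$ to the line through $z_0$ and a nearest zero. Bernstein's inequality $h'^2+4\pi^2h^2\le4\pi^2$ gives $g(z_0)\le\sin2\pi\rho$, a contradiction.

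(b) We have $\psi(x_j+|x_j|^{1-p}z)-\psi(x_j)\to z$ locally uniformly. So $g$ vanishes on a weak limit of translates of the given set, which again has lower density greater than $2$. Since $g$ has exponential type at most $2\pi$, this contradicts Jensen's formula. ∎

**Lemma 5.** *Let $\Lambda$ be $p$-sampling. There are $\varepsilon_0\in(0,\frac1{10})$ and $K$ with the following property. Put $\sigma=1+\varepsilon_0$ and*
$$[g]=\|g\|_{||x|-R|>\varepsilon_0R}+\big\|(|\xi|/N)^k\hat g\big\|_{|\xi|>\sigma N}.$$
*If $r$ is large, $g,Y\in H^k(\mathbb R^d)$ and $|g|\le|Y|$ on $\Lambda$, then*
$$\|g\|\le K\big([g]+\|Y\|+N^{-k}\|\nabla^kY\|\big).\tag{3}$$

*Proof.* Let $\Omega=\{||x|-R|\ge2\varepsilon_0R\}$. We claim that for some small $\varepsilon_0$ and all $R\ge1/\varepsilon_0$,
$$\varepsilon_0\sup|h|\le\sup_{\Lambda\cup\Omega}|h|\tag{4}$$
for every bounded $h$ with spectrum in $|\xi|\le(1+2\varepsilon_0)N$.

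Otherwise there are counterexamples $h_j,R_j$ with $\varepsilon_0=\varepsilon_j\to0$ and $\sup|h_j|=1$. Choose $x_j$ with $|h_j(x_j)|>\frac12$. Then $|x_j|/R_j\to1$. By Bernstein's inequality, a subsequence of $h_j(x_j+|x_j|^{1-p}z)$ converges locally uniformly to a nonzero element of $\mathcal B$ satisfying (2). This proves the claim.

We pass from (4) to $L^2$ as in [OU]. Rescale $x$ so that $N$ becomes $1$ and $R$ becomes $r$. Write $g=g_1+g_2$, where $\hat g_1=1_{|\xi|\le\sigma}\hat g$. Fix $\varphi\in\mathcal S$ with $\varphi(0)=1$ and spectrum in $|\xi|\le\varepsilon_0$. Apply (4) to $g_1\varphi(\cdot-y)$ to bound $|g_1(y)|$, then square and integrate in $y$. This gives
$$\|g_1\|^2\le K\sum_Q\ \sup_{Q\cap(\Lambda\cup\Omega)}|g_1|^2,$$
where $Q$ runs over the unit lattice cubes.

On $\Lambda$ we have $|g_1|\le|Y|+|g_2|$. By Sobolev's inequality, these points contribute at most $K(\|Y\|_{H^k}^2+\|g_2\|_{H^k}^2)$.

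The cubes meeting $\Omega$ lie in $\{||x|-R|>\varepsilon_0R\}$. On them use
$$\sup_Q|g_1|^2\le\delta\|g_1\|^2_{H^k(Q)}+C_\delta\|g_1\|_Q^2 .$$
Since $\|g_1\|_{H^k}\le K\|g_1\|$, the first term is absorbed for small fixed $\delta$. Finally $\|g_2\|_{H^k}\le K[g]$, and (3) follows. ∎

## 3. Decay lemmas and linear uniqueness

### 3.1. A recursion

Fix $0<\varepsilon\le\varepsilon_0/2$. For a bounded, rapidly decreasing function $\tau\ge0$, put
$$\tau^*(r)=\sup_{s\ge r}(s/r)^{k+1}\tau(s),\qquad \Theta(r)=\tau^*((1+\varepsilon)r)+\tau(3r/4)^2+e^{-cr}.$$
The constant $c$ in $\Theta$ may be decreased finitely many times.

**Lemma 6.** *If $\tau\le C\Theta$ for large $r$, then $\tau(r)=O(e^{-c'r})$ for some $c'>0$.*

*Proof.* Choose $m\ge k+1$ with $C(1+\varepsilon)^{-m}\le\frac12$, and let $h(r)=\sup_{s\ge r}s^m\tau(s)$. Then $h(r)\to0$, and the hypothesis gives
$$h(r)\le\tfrac12h(r)+C(4/3)^{2m}r^{-m}h(3r/4)^2+C\sup_{s\ge r}s^me^{-cs}.$$
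Hence there is $r_0$ such that, for $r\ge r_0$,
$$h(r)\le h(3r/4)^2+e^{-cr/2},\qquad h(3r/4)\le\tfrac14,\qquad e^{-cr/4}\le\tfrac14 .$$
Take $0<c'\le c/4$ with $e^{-c'r_0}\ge\frac12$. The bound $h(r)\le\frac12e^{-c'r}$ holds on $[3r_0/4,r_0]$, and the recursion carries it from $3r/4$ to $r$. ∎

### 3.2. A window

Let
$$\chi=1_{|x|>R}*\gamma,\qquad\gamma(y)=(N/R)^{d/2}e^{-\pi(N/R)|y|^2}.$$
Then $0\le\chi\le1$, and $\chi\ge\frac12$ for $|x|\ge R$. When $d=1$, $\chi$ is even and nondecreasing in $|x|$. For fixed $\varepsilon,\eta>0$, Gaussian tail bounds give
$$\chi\le Ce^{-cr}\ \text{ on }|x|\le(1-\varepsilon)R,\qquad|\nabla\chi|\le\eta N\chi+Ce^{-cr},\qquad|\nabla^l\chi|\le C_lN^l,\tag{5}$$
$$\int_{|\xi|>\varepsilon N/4}(1+|\xi|/N)^k\,|\widehat{1-\chi}|\,d\xi\le Ce^{-cr}.\tag{6}$$
For the gradient bound, note that $|\nabla\gamma|\le\eta N\gamma$ on $|y|\le\eta R/2\pi$. For (6), use $|\widehat{1-\chi}|\le CR^de^{-\pi(R/N)|\xi|^2}$.

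**Lemma 7.** *If $f\in\mathcal S$ and $\|f\|_{|x|>R}+\|\hat f\|_{|\xi|>N}\le C\tau(r)$ for all large $r$, then $[\chi f]\le C\Theta(r)$.*

*Proof.* The spatial term is bounded by (5) and the hypothesis. For the other term write $f=f_1+f_2$, where $\hat f_1=1_{|\xi|\le(1+\varepsilon)N}\hat f$. By (6) and Young's inequality, $\chi f_1$ contributes $O(e^{-cr})$. By (5) and Leibniz's rule, $\chi f_2$ contributes at most $C\|(|\xi|/N)^k\hat f_2\|$. Summing over dyadic shells bounds this by $C\tau^*((1+\varepsilon)r)$. ∎

### 3.3. Exponential weights

**Lemma 8.** *Let $0\ne f\in\mathcal S(\mathbb R^d)$ and $0<A\le\infty$. Suppose that $\|f\|_{|x|>R}+\|\hat f\|_{|\xi|>N}=O(e^{-ar})$ for every $a<A$. Then $A<\infty$, and there is $\delta>0$ such that*
$$\big[e^{ApN\omega\cdot x}f\big]\le Ce^{(A(p-1)-\delta)r}\qquad\text{for all unit vectors }\omega .$$

*Proof.* All derivatives of $f$ and $\hat f$ are bounded. The Gagliardo–Nirenberg inequality on unit balls therefore gives $|f(x)|\le C_ae^{-a|x|^p}$ and $|\hat f(\xi)|\le C_ae^{-a|\xi|^q}$ for every $a<A$. Fix $a\in(0,A)$ and put $s_0=ap/2\pi$. Then $\hat f$ is entire, and
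$$|\hat f(\xi+iy)|\le C\exp\max_{t\ge0}(2\pi|y|t-at^p)=C\exp\big(a(p-1)(|y|/s_0)^q\big).\tag{7}$$

Choose $\omega$ so that $\zeta\mapsto\hat f(\zeta\omega)$ is not identically zero. Its indicator $h$ of order $q$ satisfies $h(0)+h(\pi/q)\ge0$ [Le, Lecture 8]. Since $h(0)\le-a$, (7) gives
$$s_0^q\le(p-1)\sin^q(\pi/q).$$
Thus $A<\infty$. Moreover $\arctan s_0<\pi/q$. This is trivial if $q\le2$, and it follows from the last display if $q>2$.

We next prove that, uniformly in $\xi\in\mathbb R^d$ and unit vectors $\omega$,
$$|\hat f(\xi+is\omega)|\le C\exp\big(2\pi s|\xi|^{q-1}-a|\xi|^q\big)\qquad(0\le s\le s_0|\xi|).\tag{8}$$
Put
$$\rho(t)=|\xi+t\omega|,\qquad D=\{t+is:0<s<s_0\rho(t)\},\qquad\Psi=2\pi s\rho^{q-1}-a\rho^q.$$
In $D$ we have
$$\Psi_\rho=(q-1)\rho^{q-2}(2\pi s-ap\rho)\le0,\qquad\Psi_{\rho\rho}=(q-1)\rho^{q-3}\big(2\pi(q-2)s-aq\rho\big)\le0 .$$
Since $\rho$ is convex, $\Psi$ is locally concave in $t$. It is linear in $s$, so it is superharmonic in $D$.

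Hence $V(\zeta)=\log|\hat f(\xi+\zeta\omega)|-\Psi$ is subharmonic in $D$, and it is bounded above by $O(1+|\zeta|^q)$. On the boundary $V\le\log C$: use the real bound where $s=0$, and (7) where $s=s_0\rho$.

Outside a large disc, $D$ lies in two sectors of opening less than $\pi/q$. The Phragmén–Lindelöf principle shows that $V$ is bounded above, and the maximum principle then gives $V\le\log C$. Taking $t=0$ proves (8).

Now choose $a\ge A/\sigma$ and let $g=e^{ApN\omega\cdot x}f$. Then $\hat g(\xi)=\hat f(\xi+iApN\omega/2\pi)$, so
$$|g(x)|\le Ce^{r(Apt-at^p)}\quad(|x|=tR),\qquad|\hat g(\xi)|\le Ce^{r(Apt^{q-1}-at^q)}\quad(|\xi|=tN,\ t\ge\sigma).$$
Both $pt-t^p$ and $pt^{q-1}-t^q$ attain their maximum $p-1$ only at $t=1$. So, for $a$ close to $A$ and some $\delta>0$, both exponents are at most $r(A(p-1)-2\delta-\delta t)$ whenever $|t-1|\ge\varepsilon_0$. Integration finishes the proof. ∎

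We shall combine this with the implication
$$\sup_\omega\|e^{ApN\omega\cdot x}F\|\le Ce^{(A(p-1)-\delta)r}\ \Longrightarrow\ \|F\|_{|x|>R}\le Ce^{-(A+\delta/2)r}.\tag{9}$$
To see it, choose finitely many $\omega$ such that $\max_\omega\omega\cdot x\ge(1-\delta/(2Ap))|x|$ for all $x$.

### 3.4. Uniqueness in Theorem 3

By a dilation and Lemma 4, we may assume that $\Lambda$ is $p$-sampling and $M$ is $q$-sampling. Suppose $f\neq0$, $f|_\Lambda=0$ and $\hat f|_M=0$. Put $\tau(r)=\|f\|_{|x|>R}+\|\hat f\|_{|\xi|>N}$.

Lemma 5 with $Y=0$ and Lemma 7 give $\|f\|_{|x|>R}\le2\|\chi f\|\le C\Theta$. The same argument applies to $\hat f$. By Lemma 6,
$$A=\liminf_{r\to\infty}\big(-r^{-1}\log\tau(r)\big)>0.$$
Lemma 8 shows that $A<\infty$. Applying Lemma 8, Lemma 5 and (9) to both $f$ and $\hat f$ gives $\tau(r)=O(e^{-(A+\delta/2)r})$. This contradicts the definition of $A$. ∎

## 4. A linearization that respects tails

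In §§4–6, $d=k=1$. Define $W_j(u_0,\dots,u_{2j})$ as the function whose Fourier transform is
$$\int_{x_0<\dots<x_{2j}}u_0(x_0)\overline{u_1(x_1)}u_2(x_2)\cdots u_{2j}(x_{2j})\,e^{-2\pi i\xi(x_0-x_1+\dots+x_{2j})}\,dx_0\cdots dx_{2j}.$$
Put
$$W[u]=\sum_{j\ge0}\nu^jW_j(u,\dots,u)=u+E[u].$$
This is the classical series for a Zakharov–Shabat scattering coefficient [ZS, AKNS], written in physical space. The map $W$ is not injective in the focusing case, since it sends solitons to zero. The uniqueness proof will not need to invert it.

**Lemma 9.** *(a) If $u\in\mathcal S$, then $E=E[u]\in\mathcal S$. There is a finite measure $\mu$ on $(0,\infty)$, depending on $u$, such that for all $x$ and either sign,*
$$|E(x)|\le\int|u(x\pm y)|\,d\mu(y),\qquad|E'(x)|\le K|u(x)|+\int|u(x\pm y)|\,d\mu(y).$$

*(b) If $u$ solves (NLS), then $w(t)=W[u(t)]$ solves $iw_t+w_{xx}=0$.*

*Proof.* (a) Let $j\ge1$, and suppose $|u_i|\le h\in L^1$ for all $i$. On the simplex, the alternating sum $x=x_0-x_1+\dots+x_{2j}$ satisfies
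$$x_{2j}=x+y,\qquad y=(x_1-x_0)+\dots+(x_{2j-1}-x_{2j-2})>0 .$$
Let $\mu_j$ be the image under $y$ of the measure $\prod_{i<2j}h(x_i)\,dx_i$ on $\{x_0<\dots<x_{2j-1}\}$. Its mass is $\|h\|_{L^1}^{2j}/(2j)!$. Eliminating $x_{2j}$, or symmetrically $x_0$, gives
$$|W_j(x)|\le\int|u_{2j}(x+y)|\,d\mu_j(y),\qquad|W_j(x)|\le\int|u_0(x-y)|\,d\mu_j(y).\tag{10}$$
Summing in $j$ gives the bound for $E$. Since $W_j$ commutes with translations, its derivatives obey Leibniz's rule. Thus (10) also shows that $E\in\mathcal S$.

Let $n_-(x)=\int_{-\infty}^x|u|^2$ and $n_+(x)=\int_x^\infty|u|^2$. Integration by parts in $x_0$, or in $x_{2j}$, gives
$$\begin{aligned}W_j(u,\dots,u)'&=W_j(u',u,\dots,u)-W_{j-1}(n_-u,u,\dots,u)\\&=W_j(u,\dots,u,u')+W_{j-1}(u,\dots,u,n_+u).\end{aligned}$$
Take $h=(1+\|u\|^2)|u|+|u'|$. Apply the first bound in (10) to the first formula, and the second bound to the second formula. The terms $W_0(n_\pm u)=n_\pm u$ account for $K|u(x)|$.

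(b) We recall the standard computation. Let $\zeta\in\mathbb R$, $J=\operatorname{diag}(1,-1)$, and
$$\mathsf U=\begin{pmatrix}-i\zeta&u\\ \nu\bar u&i\zeta\end{pmatrix},\qquad\mathsf V=2\zeta\mathsf U+i\begin{pmatrix}-\nu|u|^2&u_x\\-\nu\bar u_x&\nu|u|^2\end{pmatrix}.$$
Equation (NLS) says that $\mathsf U_t-\mathsf V_x+\mathsf U\mathsf V-\mathsf V\mathsf U=0$.

Solve $\Phi_x=\mathsf U\Phi$ with $e^{i\zeta xJ}\Phi\to I$ as $x\to-\infty$, and let $\mathsf S$ be the limit of $e^{i\zeta xJ}\Phi$ at $+\infty$. Picard iteration gives $\mathsf S_{12}=\hat w(t,-\zeta/\pi)$.

The matrix $\Phi_t-\mathsf V\Phi$ solves the same equation in $x$. Its behaviour at $-\infty$ shows that it equals $2i\zeta^2\Phi J$. Letting $x\to+\infty$ gives $\partial_t\mathsf S_{12}=-4i\zeta^2\mathsf S_{12}$, which is the free equation. ∎

Minkowski's inequality gives two consequences of (a). If $v\ge0$ is even and nondecreasing in $|x|$, choose the sign to be that of $x$ to obtain
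$$\|vE\|+\|vE'\|\le K\|vu\|.\tag{11}$$
If $e^{\lambda x}u\in L^2$ for all real $\lambda$, choose the sign to be that of $\lambda$. Since $\int e^{-|\lambda|y}d\mu(y)\to0$,
$$\|e^{\lambda x}E\|+|\lambda|^{-1}\|(e^{\lambda x}E)'\|\le o(1)\,\|e^{\lambda x}u\|\qquad(|\lambda|\to\infty).\tag{12}$$

## 5. Proof of Theorem 1(i)

### 5.1. Setup

Put $\kappa=4\pi T$ and $M=\Gamma/\kappa$. The scaling $u\mapsto s^{-1}u(t/s^2,x/s)$ replaces $(\Lambda,M,\kappa)$ by $(s\Lambda,M/s,s^2\kappa)$. So we may assume $\overline g_p(\Lambda),\overline g_q(M)<\frac12$. From now on we use only that $\Lambda$ is $p$-sampling and $M$ is $q$-sampling.

Write $u_0=u(0)$, $E=E[u_0]$, $w=W[u]$ and $f=e^{i\pi x^2/\kappa}w(0)$. The formula for the free propagator gives
$$w(T,\kappa\xi)=(i\kappa)^{-1/2}e^{i\pi\kappa\xi^2}\hat f(\xi).\tag{13}$$
Let $\tau_0(r)=\|u_0\|_{|x|>R}$ and $\tau_1(r)=\|u(T)\|_{|x|>\kappa N}$. By (11) at both times,
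$$\|f\|_{|x|>R}+\|\hat f\|_{|\xi|>N}\le K(\tau_0+\tau_1)(r).\tag{14}$$

The symmetry $u\mapsto\kappa\,\overline{u(T-\kappa^2t,\kappa x)}$ exchanges the two times. It exchanges $(\Lambda,p,\kappa)$ with $(M,q,1/\kappa)$, and $\tau_0$ with $\tau_1$ up to a constant factor.

Call time $0$ *dense* if $p>2$, or if $p=2$ and $\kappa\ge1$. Then $R\le\kappa N$ for large $r$. Otherwise call it *sparse*. Then $\kappa N\le\theta R$ for some $\theta<1$ and large $r$. Classify time $T$ through the symmetry. At least one time is dense, and we may assume that $T$ is.

Let
$$S(L)=\sup_{0\le t\le T}\|u(t)\|_{|x|>L}.$$
Put $\tau_2(r)=S((1+2\varepsilon)R)$ if time $0$ is sparse, and $\tau_2=0$ otherwise. Then $\tau=\tau_0+\tau_1+\tau_2$ is bounded and rapidly decreasing. Our first goal is to prove, for small fixed $\varepsilon$, that
$$\tau\le C\Theta .\tag{15}$$

Put $X=\|\chi u_0\|\ge\tau_0/2$ and $Y=\chi E$. Lemma 7, (14), (11) and (5) give, for large $r$,
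$$[\chi f]\le C\Theta,\qquad\|Y\|\le KX,\qquad\|Y'\|\le K\eta NX+Ce^{-cr}.\tag{16}$$
By (5), (11) and dyadic summation, we also have
$$\|(1+|x|/R)Y\|_{||x|-R|>\varepsilon R}\le C\Theta.\tag{17}$$

### 5.2. A dense time

Suppose $R\le\kappa N$, and let $Z=e^{i\pi x^2/\kappa}Y$. The function $\chi f-Z=e^{i\pi x^2/\kappa}\chi u_0$ vanishes on $\Lambda$. By (3),
$$X\le K[Z]+C\Theta.$$
The spatial part of $[Z]$ is controlled by (17).

For the Fourier part, fix a smooth partition of unity $\varphi_++\varphi_-=1$ with $\varphi_\pm$ supported in $\{\pm x\ge-1\}$. Put $Z_\pm=\varphi_\pm Z$. Then
$$\frac{Z_\pm'}{2\pi i}\mp\frac R\kappa Z_\pm=\frac{x\mp R}{\kappa}Z_\pm+\frac{e^{i\pi x^2/\kappa}(\varphi_\pm Y)'}{2\pi i}.$$
Since $1/\kappa\le N/R$, estimates (16) and (17) give
$$\|(\xi\mp R/\kappa)\hat Z_\pm\|\le N\big(K(\varepsilon+\eta)X+C\Theta\big).$$
For $|\xi|>\sigma N$ we have $|\xi|\le(\sigma/\varepsilon_0)|\xi\mp R/\kappa|$. Hence $X\le K(\varepsilon+\eta)X+C\Theta$. Taking $\varepsilon,\eta$ small gives $\tau_0\le C\Theta$.

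By symmetry, this argument proves $\tau_1\le C\Theta$. It proves (15) if both times are dense.

### 5.3. A sparse time

Here the frequency $R/\kappa$ of the quadratic phase exceeds $N$. We use the equation to show that $Y$ itself is small. For an interval $I$, put $m_I=1_I*e^{-\pi\xi^2}$, and let $m_I(D)$ be the corresponding Fourier multiplier.

**Lemma 10.** *If $|t|\le T$, $\rho>0$, and $4\pi t\xi\le\rho$ for all $\xi\in I$, then for every $L$,*
$$\|e^{it\partial_x^2}m_I(D)g\|_{x>L+2\rho}\le\|g\|_{x>L}+e^{-c\rho^2}\|g\|,\qquad c=c(T)>0 .$$
*The reflected statement holds when $4\pi t\xi\ge-\rho$ on $I$.*

*Proof.* The operator is a contraction, so it suffices to treat $g$ supported in $x\le L$. Conjugation by $e^{2\pi yx}$, $y>0$, replaces $\xi$ by $\xi+iy$ in the multiplier. Its modulus is then at most
$$e^{\pi y^2}\int_Ie^{8\pi^2t\xi y-\pi(\xi-\xi')^2}d\xi'\le e^{2\pi\rho y+C_Ty^2},\qquad C_T=\pi+16\pi^3T^2.$$
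So the left side is at most $e^{-2\pi\rho y+C_Ty^2}\|g\|$. Take $y=\pi\rho/C_T$. ∎

For $|x|>L$ we have $|u(t,x)|^2\le2S(L)\|u_x(t)\|$. Hence
$$\||u|^2u(t)\|_{|x|>L}\le CS(L)^2.$$

Split $u(t)$ using $m_{(-\infty,0]}+m_{[0,\infty)}=1$. On the right half-line, estimate the first piece by Duhamel's formula from time $0$, and the second by Duhamel's formula from time $T$. On the left half-line, exchange these choices. Lemma 10 gives
$$S(L+2\rho)\le C\big(\|u_0\|_{|x|>L}+\|u(T)\|_{|x|>L}+S(L)^2+e^{-c\rho^2}\big).\tag{18}$$

Next take $I=[-\rho/\kappa,\rho/\kappa]$, and propagate both $u$ and $w$ backward from time $T$. Since $E=w(0)-u_0$, Lemma 10 and (11) at time $T$ give
$$\|m_I(D)E\|_{|x|>L+2\rho}\le C\big(\|u(T)\|_{|x|>L}+S(L)^2+e^{-c\rho^2}\big).\tag{19}$$

Set $\rho=\varepsilon R$, with $\varepsilon$ so small that
$$(1+\varepsilon)\theta\le1-3\varepsilon,\qquad(1+2\varepsilon)(3/4)^{1/p}\le1-3\varepsilon .$$
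For $L\ge(1-3\varepsilon)R$ we then have $\|u(T)\|_{|x|>L}\le\tau_1((1+\varepsilon)r)$ and $S(L)\le\tau_2(3r/4)$. Also $\rho^2\ge\varepsilon^2\kappa r$. Thus (18) with $L=R$, and (19) with $L=(1-3\varepsilon)R$ together with (5), yield
$$\tau_2\le C(\tau_0+\Theta),\qquad\|\chi\,m_I(D)E\|\le C\Theta.\tag{20}$$

Let $P$ be the Fourier projection onto $|\xi|\le\rho/(2\kappa)$. On $|\xi|\le3\rho/(4\kappa)$ we have $|1-m_I|\le Ce^{-cr}$. The remaining frequencies are at distance at least $\rho/(4\kappa)\ge\varepsilon N/4$ from those retained by $P$. So (6) gives
$$\|P(\chi(1-m_I(D))E)\|\le Ce^{-cr}.$$
With (20), this shows $\|PY\|\le C\Theta$. Also $\|(1-P)Y\|\le\|Y'\|/(\varepsilon N)$. By (16),
$$\|Y\|+N^{-1}\|Y'\|\le K(\eta/\varepsilon)X+C\Theta .$$

Finally, $|\chi f|=|Y|$ on $\Lambda$. Therefore (3) gives
$$X\le\|\chi f\|+\|Y\|\le K(\eta/\varepsilon)X+C\Theta.$$
Choosing $\eta$ small compared with $\varepsilon$ gives $\tau_0\le C\Theta$. With (20) and §5.2, this proves (15).

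### 5.4. Conclusion

Suppose $u\not\equiv0$. By conservation of mass, $u_0\ne0$. By (15) and Lemma 6,
$$A=\liminf_{r\to\infty}\big(-r^{-1}\log(\tau_0+\tau_1)(r)\big)>0.$$
Since $p>1$, we have $e^{\lambda x}u_0\in L^2$ for all $\lambda$, so (12) applies. In particular $E\ne-u_0$, and hence $f\neq0$. By (14) and Lemma 8, $A<\infty$.

Take $\lambda=\pm ApN$, and apply (3) to $g=e^{\lambda x}f$ and $Y=e^{\lambda x}E$, whose moduli agree on $\Lambda$. Lemma 8 and (12) give
$$\|e^{\lambda x}u_0\|\le\|g\|+\|Y\|\le Ce^{(A(p-1)-\delta)r}+o(1)\|e^{\lambda x}u_0\| .$$
By (9), $\tau_0(r)=O(e^{-(A+\delta/2)r})$. This step is the same for dense and sparse times, so by symmetry $\tau_1$ satisfies a bound of the same form. This contradicts the definition of $A$. ∎

## 6. Proof of Theorem 1(ii)

After scaling, $\underline g_p(\Lambda),\underline g_q(M)>\frac12$, where again $M=\Gamma/\kappa$. Put
$$v_0(x)=\exp(|x|^{1/(2q)}),\qquad v_1(\xi)=\exp(|\xi|^{1/(2p)}).$$
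Let $\mathcal X$ be the Banach space with norm $\sup v_0|f|+\sup v_1|\hat f|$. It embeds continuously in $\mathcal S$. Let $\mathcal Y$ be the corresponding weighted space of pairs of sequences on $\Lambda$ and $M$, and put $\mathcal Rf=(f|_\Lambda,\hat f|_M)$. A subscript $L$ means that only nodes outside $[-L,L]$ are retained.

By [KNS, Theorem 1(ii) and the discussion after it], there is a nonzero $f$ with $\mathcal Rf=0$ and $e^{c|x|^p}f,\ e^{c|\xi|^q}\hat f\in L^2$ for some $c>0$. Such an $f$ lies in $\mathcal X$. This remains true after adding finitely many nodes, so $\ker\mathcal R$ is infinite-dimensional.

**Step 1: $\mathcal R_L$ has a bounded right inverse for large $L$.** We use an approximate inverse in the manner of [KNS, A].

Choose $\ell>\frac12$ and $\varepsilon\in(0,\frac12)$ such that, for large $|\lambda|$, the nodes within $\varepsilon|\lambda|$ of $\lambda\in\Lambda$ are $\ell/N_\lambda$-separated, where $N_\lambda=|\lambda|^{p-1}$. Fix $1/(2\ell)<\theta'<\theta<1$.

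Ingham's inequality [I] states that, for $\ell$-separated real numbers $z_n$,
$$\sum|c_n|^2\le C(\ell,\theta')\int_{-\theta'}^{\theta'}\Big|\sum c_ne^{2\pi iz_n\xi}\Big|^2d\xi.$$
By duality, there are uniformly bounded functions with spectrum in $|\xi|\le\theta'N_\lambda$ that equal $1$ at $\lambda$ and vanish at the other nodes within $\varepsilon|\lambda|$ of $\lambda$.

Multiply each by $\psi(N_\lambda(x-\lambda))$, where $\psi(0)=1$, $\psi$ has spectrum in $|\xi|\le\theta-\theta'$, and $|\psi(z)|\le Ce^{-2\sqrt{|z|}}$. Such a $\psi$ is the Fourier transform of a Gevrey bump. The resulting functions $\varphi_\lambda$ have spectrum in $|\xi|\le\theta N_\lambda$ and satisfy
$$\frac{v_0(x)}{v_0(\lambda)}|\varphi_\lambda(x)|\le Ce^{-\sqrt{N_\lambda|x-\lambda|}},\qquad\frac{v_1(\xi)}{v_0(\lambda)}|\hat\varphi_\lambda(\xi)|\le C\exp\big(-(1-\theta^{1/(2p)})|\lambda|^{1/(2q)}\big).$$

Sum these bounds over $|\lambda|>L$. In the first sum, the terms with $|x-\lambda|\le\varepsilon|\lambda|$ contribute $O(1)$ by separation. The other terms, and the whole second sum, are uniformly $o(1)$ as $L\to\infty$.

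Thus $(c_\lambda)\mapsto\sum c_\lambda\varphi_\lambda$, added to the analogous map for $M$, is a bounded operator $\mathcal Y_L\to\mathcal X$ whose composition with $\mathcal R_L$ is $I+o(1)$. A Neumann series gives a right inverse $\mathcal P$. Fix such an $L$.

**Step 2: the nonlinear equations.** By (10), $W$ is a convergent power series near $0$ in $L^1$. The same holds in the spaces of continuous functions with norm $\sup v|u|$, for $v=v_0$ or $v=v_1(\cdot/\kappa)$. In each space $W$ is odd and equals the identity up to cubic terms. So it has a smooth odd local inverse $U$, and these inverses agree near $0$.

For small $f\in\mathcal X$, let $w_f(t)=e^{it\partial_x^2}(e^{-i\pi x^2/\kappa}f)$ and
$$\mathcal N(f)=\Big(e^{i\pi x^2/\kappa}U[w_f(0)]\big|_\Lambda,\ \ (i\kappa)^{1/2}e^{-i\pi\kappa\xi^2}U[w_f(T)](\kappa\xi)\big|_M\Big).$$
By (13), $\mathcal N-\mathcal R$ is an odd map into $\mathcal Y$, with Lipschitz constant $O(\eta^2)$ on the ball of radius $2\eta$.

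Let $n$ be the total number of nodes in $[-L,L]$. Choose a subspace $V\subset\ker\mathcal R$ of complex dimension $n+1$. For $h\in V$ with $\|h\|_{\mathcal X}=\eta$ small, the contraction principle solves
$$f=h-\mathcal P(\mathcal N_L-\mathcal R_L)(f).$$
The solution $f(h)=h+O(\eta^3)$ is nonzero, continuous and odd in $h$, and satisfies $\mathcal N_L(f(h))=0$.

The remaining $n$ components of $\mathcal N(f(h))$ form an odd continuous map $S^{2n+1}\to\mathbb C^n$. By the Borsuk–Ulam theorem it has a zero. We obtain $f\ne0$ with $\mathcal N(f)=0$.

**Step 3: the solution.** Put $u_0=U[w_f(0)]\ne0$. The map $U$ is smooth near $0$ in $L^1$ and commutes with translations. Hence $s\mapsto u_0(\cdot+s)$ is smooth into $L^1$, so all derivatives of $u_0$ are integrable and therefore bounded. Since $v_0u_0$ is bounded, $u_0\in\mathcal S$.

Let $u$ solve (NLS) with this datum. By Lemma 9, $W[u(t)]=w_f(t)$, and $\sup_t\|w_f(t)\|_{L^1}=O(\eta)$. As $W$ is injective near $0$ in $L^1$, the set of $t$ with $u(t)=U[w_f(t)]$ is open and closed in $[0,T]$. It therefore contains $T$. Now $\mathcal N(f)=0$ is exactly (1). ∎

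## 7. Sharpness in Theorem 3

Take $0\le\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\varphi(t/2^j)=1$ for $t>0$. For $j\ge0$ put
$$f_j(x)=\varphi(|x|/2^j)\cos(2\pi|x|^p/p),\qquad x\in\mathbb R^d.$$
Write $|\xi|=R^{p-1}$ with $2^l\le R<2^{l+1}$.

The phases $\pm|x|^p/p-x\cdot\xi$ each have one critical point, on $|x|=R$. The Hessian there is definite, with determinant of modulus $H=(p-1)R^{d(p-2)}$. For $|j-l|\le2$, stationary phase gives
$$H^{1/2}\hat f_j(\xi)=\varphi(R/2^j)\cos(2\pi|\xi|^q/q-\pi d/4)+O(R^{-p}).$$
For the other $j$, integration by parts gives $|\hat f_j(\xi)|\le C_m2^{-m\max(j,l)}$ for every $m$. Hence $H^{1/2}\sum_{|j-l|>2}|\hat f_j(\xi)|\le e_l$ for a positive nonincreasing sequence with $e_l=O(2^{-ml})$ for every $m$.

Put $c_j=\max_{0\le i\le j}e_i^{1/2}\,i!/j!$. Then
$$c_j\ge e_j^{1/2},\qquad c_j/(j+1)\le c_{j+1}\le c_j,\qquad c_j=O(2^{-mj})\ \text{ for every }m.$$
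So $f=\sum c_jf_j$ is a nonzero real radial Schwartz function. The amplitude $B(R)=\sum c_j\varphi(R/2^j)$ is at least $c_{l+1}$, while the errors total $O(c_{l-2}R^{-p}+e_l)=o(c_{l+1})$. Therefore the real radial function $\hat f$ satisfies
$$\hat f(\xi)=H^{-1/2}B(R)\big(\cos(2\pi|\xi|^q/q-\pi d/4)+o(1)\big).$$

Thus $f$ and $\hat f$ vanish on concentric spheres with gaps $(\frac12+o(1))|x|^{1-p}$ and $(\frac12+o(1))|\xi|^{1-q}$, respectively. Choosing a sufficiently fine finite subset of each sphere gives closed discrete sets with $a=b=\frac14$. ∎
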